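# A direct proof of the dimensional reduction theorem for stable triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradlow and García-Prada proved that a holomorphic triple on a compact Riemann surface $X$ is stable if and only if an associated bundle $F$ on $X\times\mathbb P^1$ is stable, apart from one exceptional case in which $F$ splits. We give a short, self-contained proof of the full theorem. A count of sections on one projective line shows that the degree of any subsheaf of $F$ is at most the average of the degrees of two explicit subtriples. The proof uses no group action, no Harder–Narasimhan or Jordan–Hölder theory, and no computation of endomorphisms.

## 1. The theorem

Let $X$ be a compact connected Riemann surface. A *triple* $T=(E_1,E_2,\Phi)$ consists of holomorphic vector bundles $E_i$ on $X$, of ranks $r_i>0$ and degrees $d_i$, and a homomorphism $\Phi:E_2\to E_1$. A *subtriple* $S=(S_1,S_2)$ is a pair of coherent subsheaves $S_i\subset E_i$ with $\Phi(S_2)\subset S_1$.

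Fix $\tau\in\mathbb R$ and put
$$\sigma=\frac{(r_1+r_2)\tau-d_1-d_2}{r_2}.$$
For a subtriple $S$, define
$$\operatorname{rk}S=\operatorname{rk}S_1+\operatorname{rk}S_2,\qquad \deg_\sigma S=\deg S_1+\deg S_2+\sigma\operatorname{rk}S_2,\qquad \theta(S)=\deg_\sigma S-\tau\operatorname{rk}S .$$
Then $\theta(0)=\theta(T)=0$. The triple is *$\tau$-stable* if $\theta(S)<0$ for all $S\ne0,T$, and *$\tau$-semistable* if $\theta(S)\le0$ for all $S$. This is [BG, Definition 3.1], where the function $\theta_\tau(S)$ equals our $\theta(S)/\operatorname{rk}S$.

Let $p,q$ be the projections of $Y=X\times\mathbb P^1$ to its factors, and write $V(n)=V\otimes q^*\mathcal O(n)$. The bundle associated with $T$ is the extension
$$0\longrightarrow p^*E_1\longrightarrow F\stackrel{\pi}{\longrightarrow}p^*E_2(2)\longrightarrow0$$
with class
$$\Phi\otimes\eta\in \operatorname{Hom}(E_2,E_1)\otimes H^1(\mathbb P^1,\mathcal O(-2)).$$
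Here $\eta$ is a generator of $H^1(\mathbb P^1,\mathcal O(-2))\cong\mathbb C$. Rescaling $\eta$ does not change the isomorphism class of $F$.

For $\sigma>0$, stability on $Y$ means slope stability with respect to
$$\omega_\sigma=\tfrac\sigma2\,p^*\omega_X+q^*\omega_{\mathbb P^1},$$
where the Kähler forms $\omega_X$ and $\omega_{\mathbb P^1}$ have volume one.

**Theorem.** *If $T$ is $\tau$-stable, then $\sigma>0$. For $\sigma>0$ the following hold.*

**(a)** *Suppose $\Phi$ is not an isomorphism, as is the case when $E_1\not\cong E_2$. Then $T$ is $\tau$-stable if and only if $F$ is stable.*

**(b)** *Suppose $E_1\cong E_2\cong E$. Then $T$ is $\tau$-stable if and only if $F\cong p^*E(1)\oplus p^*E(1)$ and $p^*E(1)$ is stable.*

**(c)** *In all cases, $T$ is $\tau$-semistable if and only if $F$ is semistable.*

Parts (a) and (b) give the main theorem of Bradlow and García-Prada [BG, Theorem 4.1] in full.

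## 2. Earlier proofs and what is new

García-Prada [G2, Theorem 4.6] treated the case where $E_2$ is a line bundle. The general proof in [BG] uses the action of $SU(2)$ on $F$ and has four ingredients:

1. a classification of the invariant coherent subsheaves of $F$, which identifies them with subtriples;
2. the structure theorem of [G1], by which an invariantly stable bundle is a direct sum of translates of one stable bundle;
3. the simplicity of stable triples;
4. a computation of $H^0(\operatorname{End}F)$, through three cohomology sequences and a vanishing lemma, to count the summands.

Later accounts restate the theorem [BGG, Theorem 9.2], [GHPT, Theorem 3.4]. The generalizations to chains and quiver bundles [AG1, AG2], to Higgs bundles [O], and to $Z$-stability [CZ] work with invariant subsheaves.

For homogeneous bundles, Rohmfeld and Faini proved a sharper form of ingredient 2: an invariantly stable bundle is a stable bundle tensored with an irreducible representation (see [OR, §7]). Adapting this to $Y$ would shorten the count of summands. It would still require ingredient 1, and the theory of canonical destabilizing subsheaves that underlies ingredient 2. I know of no earlier proof that avoids these two.

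**What is new** is the proof, and specifically Lemma 2 below. To an arbitrary saturated subsheaf $G\subset F$, invariant or not, it attaches subtriples $S_-\subset S_+$, independent of $\sigma$, such that
$$\operatorname{rk}G=\tfrac12(\operatorname{rk}S_-+\operatorname{rk}S_+),\qquad \deg_\sigma G\le\tfrac12(\deg_\sigma S_-+\deg_\sigma S_+).$$
This one inequality replaces all four ingredients. It also explains the exceptional case. If $T$ is stable, then $G$ can destabilize $F$ only when $S_-=0$ and $S_+=T$, and that forces $\Phi$ to be an isomorphism.

Some ideas are borrowed. Lemma 1 extends to arbitrary pairs of subsheaves the use of the subtriples $(0,\ker\Phi)$ and $(\operatorname{im}\Phi,E_2)$ in [BG, §3.3]. The positivity of $\sigma$ and the elementary facts about the triple $(E,E,\mathrm{id})$ are also in [BG]. All of these are proved again here.

## 3. Preliminaries

We use three textbook facts.

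* Slope stability and semistability may be tested on saturated subsheaves, meaning those with torsion-free quotient.
* A torsion-free sheaf on a smooth compact surface is locally free outside a finite set. Hence a saturated subsheaf of a vector bundle on $Y$ is a subbundle outside a finite set.
* A vector bundle $V$ on $\mathbb P^1$ satisfies $h^0(V(-1))\ge\chi(V(-1))=\deg V$, by Riemann–Roch.

A point used as a subscript on a bundle denotes the fibre at that point.

**Degrees.** Put $X_t=X\times\{t\}$ and $L_x=\{x\}\times\mathbb P^1$. These curves are Poincaré dual to $q^*\omega_{\mathbb P^1}$ and $p^*\omega_X$ respectively. So if a coherent sheaf $G$ on $Y$ is locally free along both, then
$$\deg_\sigma G:=\int_Yc_1(G)\wedge\omega_\sigma=\deg G|_{X_t}+\frac\sigma2\deg G|_{L_x}.\tag{1}$$
Put $\theta(G)=\deg_\sigma G-\tau\operatorname{rk}G$. Since $\deg_\sigma F=d_1+d_2+\sigma r_2$, we have $\theta(F)=0$. Thus $F$ is stable if and only if $\theta(G)<0$ for all saturated $G\subset F$ with $0<\operatorname{rk}G<\operatorname{rk}F$. It is semistable if and only if $\theta(G)\le 0$ for all such $G$.

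**Coordinates on $F$.** Let $z$ be the affine coordinate on $\mathbb P^1$. The Čech cocycle $z^{-1}$ generates $H^1(\mathcal O(-2))$. Hence $F$ is obtained by gluing two copies of $p^*(E_1\oplus E_2)$, over $\{z\ne\infty\}$ and $\{z\ne0\}$, by
$$(u,v)\longmapsto\bigl(u-z^{-1}\Phi v,\ z^{-2}v\bigr).\tag{2}$$
We write sections in the first chart, where $\pi(u,v)=v$.

Suppose a section $(u(z),v(z))$ of $F|_{L_x}$ vanishes at $\infty$. By (2), $v$ is a polynomial of degree at most one, and $u$ is the constant $\Phi(dv/dz)$. So, for any fixed $t\in\mathbb C$, the sections of $F|_{L_x}$ vanishing at $\infty$ are exactly
$$s(z)=\bigl(\Phi b,\ a+(z-t)b\bigr),\qquad a,b\in (E_2)_x.\tag{3}$$

## 4. Two lemmas

A pair of coherent subsheaves $A\subset E_1$, $B\subset E_2$ need not be a subtriple. We can make it one either by shrinking $B$ or by enlarging $A$:
$$C=B\cap\Phi^{-1}(A),\qquad D=A+\Phi(B),\qquad S_-=(A,C),\qquad S_+=(D,B).$$

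**Lemma 1.** *Let $n=\operatorname{rk}A+\operatorname{rk}B$. Then $\operatorname{rk}S_-+\operatorname{rk}S_+=2n$ and*
$$\theta(S_-)+\theta(S_+)=2(\deg A+\deg B)+\sigma(\operatorname{rk}B+\operatorname{rk}C)-2\tau n.\tag{4}$$
*If $T$ is $\tau$-stable, $0<n<\operatorname{rk}T$, and the number (4) is nonnegative, then $A=0$, $B=E_2$, and $\Phi$ is an isomorphism.*

*Proof.* The map $\Phi$ induces an isomorphism $B/C\to D/A$. Hence $C\oplus D$ has the same rank and degree as $A\oplus B$. This gives both formulas.

Under the further hypotheses, stability forces each of $S_\pm$ to be $0$ or $T$. Since $\operatorname{rk}S_-\le n\le\operatorname{rk}S_+$, we must have $S_-=0$ and $S_+=T$. Thus $A=C=0$, $B=E_2$ and $D=E_1$, and the isomorphism $B/C\to D/A$ is $\Phi$ itself. ∎

**Lemma 2.** *Let $\sigma>0$ and let $G\subset F$ be a saturated subsheaf. There are subsheaves $A\subset E_1$ and $B\subset E_2$, independent of $\sigma$, with $\operatorname{rk}A+\operatorname{rk}B=\operatorname{rk}G$ and*
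$$2\,\theta(G)\le\theta(S_-)+\theta(S_+).$$

*Proof.* The sheaf $G$ is a subbundle of $F$ outside a finite set $Z$. Let $U\subset Y\setminus Z$ be the dense open set where $\pi|_G$ has its maximal rank. We restrict $G$ to a general curve in each direction.

*Restriction to $X_t$.* Choose $t\in\mathbb C$ so that $X_t$ misses $Z$ and meets $U$. Then $G|_{X_t}$ is a subbundle of $F|_{X_t}=E_1\oplus E_2$. Let $A\subset E_1$ and $B\subset E_2$ be the kernel and image of $\pi:G|_{X_t}\to E_2$. Then
$$\operatorname{rk}G=\operatorname{rk}A+\operatorname{rk}B,\qquad \deg G|_{X_t}=\deg A+\deg B.$$
By (1) and (4), it remains to prove, for some line $L_x$ missing $Z$, that
$$\deg G|_{L_x}\le\operatorname{rk}B+\operatorname{rk}C.\tag{5}$$

*Restriction to $L_x$.* A map of vector bundles on $X$ has constant rank outside a finite set. So for all but finitely many $x$, the line $L_x$ misses $Z$, the point $(x,t)$ lies in $U$, and $A,B,C$ can be computed in the fibres over $x$:
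$$A_x=\{u:(u,0)\in G_{(x,t)}\},\qquad B_x=\pi(G_{(x,t)}),\qquad C_x=B_x\cap\Phi^{-1}(A_x).$$
Fix such an $x$. Let $W$ be the space of sections of $G|_{L_x}$ that vanish at $\infty$. By Riemann–Roch,
$$\deg G|_{L_x}\le\dim W.$$
Write $s\in W$ in the form (3). Then $s(t)=(\Phi b,a)$ lies in $G_{(x,t)}$, so $a\in B_x$.

Now suppose $a=0$. Then $s(t)=(\Phi b,0)$, so $\Phi b\in A_x$. Also $\pi s(z)=(z-t)b$, so $b\in\pi(G_{(x,z)})$ for all $z\in\mathbb C\setminus\{t\}$. Since $(x,t)\in U$, the subspaces $\pi(G_{(x,z)})\subset(E_2)_x$ form a subbundle for $z$ near $t$. Hence $b\in\pi(G_{(x,t)})=B_x$ as well. Therefore $b\in C_x$.

So the linear map $s\mapsto a$ sends $W$ into $B_x$, and its kernel embeds in $C_x$ by $s\mapsto b$. It follows that $\dim W\le\operatorname{rk}B+\operatorname{rk}C$, which proves (5). ∎

## 5. Proof of the theorem

### Positivity of $\sigma$

Let $T$ be $\tau$-stable. Then $\Phi\ne0$, since otherwise $(E_1,0)$ and $(0,E_2)$ would be subtriples whose values of $\theta$ sum to zero. So the subtriples $(\operatorname{im}\Phi,0)$ and $(E_1,\ker\Phi)$ both differ from $0$ and $T$. Hence
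$$0>\theta(\operatorname{im}\Phi,0)+\theta(E_1,\ker\Phi)=\theta(T)-\sigma\operatorname{rk}(\operatorname{im}\Phi)=-\sigma\operatorname{rk}(\operatorname{im}\Phi),$$
and so $\sigma>0$. From now on we assume $\sigma>0$.

### Parts (a) and (c)

Let $S$ be a subtriple. The gluing (2) preserves $p^*(S_1\oplus S_2)$, so it defines a subsheaf $F_S\subset F$. This is an extension of $p^*S_2(2)$ by $p^*S_1$, so $\operatorname{rk}F_S=\operatorname{rk}S$ and $\theta(F_S)=\theta(S)$ by (1). A subtriple $S\neq T$ of full rank has $\theta(S)<0$ automatically. Therefore, if $F$ is stable or semistable, so is $T$.

Conversely, let $G\subset F$ be saturated with $0<\operatorname{rk}G<\operatorname{rk}F$. Lemma 2 gives
$$2\theta(G)\le\theta(S_-)+\theta(S_+).$$
If $T$ is $\tau$-semistable, the right side is at most zero, so $F$ is semistable. If $T$ is $\tau$-stable and $\Phi$ is not an isomorphism, the right side is negative by Lemma 1, so $F$ is stable.

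### Part (b)

Let $E$ have rank $r$ and degree $d$, so that $\tau=d/r+\sigma/2$.

*Step 1. Each side of the equivalence forces $\Phi$ to be an isomorphism.*

Suppose $T$ is $\tau$-stable, and take $A=0$, $B=E_2$ in Lemma 1. The number (4) equals $\sigma\operatorname{rk}C\ge0$, so $\Phi$ is an isomorphism.

Suppose instead that $F\cong p^*E(1)^{\oplus2}$. Then $F|_{L_x}\cong\mathcal O(1)^{\oplus2r}$ has no nonzero section vanishing at two points. By (3), each $b\in\ker\Phi_x$ gives a section $(0,zb)$ vanishing at $0$ and $\infty$. So $\Phi_x$ is injective, hence bijective, for every $x$.

We may therefore assume that $T=(E,E,\mathrm{id})$.

*Step 2. For this triple, $F\cong p^*E(1)^{\oplus2}$.*

In the first chart define $(a,b)\mapsto(b,\,a+zb)$, which is invertible. By (2), in the second chart this map reads
$$(a,b)\longmapsto z^{-1}\bigl(-a,\ b+z^{-1}a\bigr).$$
This is an invertible map multiplied by the local equation $z^{-1}$ of $X_\infty$. So it defines an isomorphism $p^*(E\oplus E)\to F(-X_\infty)\cong F(-1)$.

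*Step 3. $T$ is $\tau$-stable if and only if $E$ is stable.*

For $E'\subset E$ put $\delta(E')=\deg E'-(d/r)\operatorname{rk}E'$. The subtriples of $T$ are the pairs with $S_2\subset S_1\subset E$, and
$$\theta(S)=\delta(S_1)+\delta(S_2)+\frac\sigma2(\operatorname{rk}S_2-\operatorname{rk}S_1).$$
If $T$ is $\tau$-stable, taking $S_1=S_2$ shows that $E$ is stable. If $E$ is stable, all three terms are at most zero, and they all vanish only for $S=0$ or $S=T$.

*Step 4. $E$ is stable if and only if $p^*E(1)$ is stable.*

Twisting by a line bundle preserves stability, so we may consider $p^*E$. Pullback by $p$ preserves rank and degree, by (1). Hence $E$ is stable if $p^*E$ is.

Conversely, let $E$ be stable and let $G\subset p^*E$ be saturated with $0<\operatorname{rk}G<r$. For general $t$ and $x$, the restriction $G|_{X_t}$ is a subbundle of $E$, and $G|_{L_x}$ is a subbundle of a trivial bundle. So
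$$\deg G|_{X_t}<(d/r)\operatorname{rk}G,\qquad \deg G|_{L_x}\le0 .$$
By (1), $\deg_\sigma G<(d/r)\operatorname{rk}G$. Thus $p^*E$ is stable.

Steps 1–4 prove (b), and the theorem follows. ∎

## 6. Two remarks

**Other ground fields.** The Kähler form enters only through (1). Take the right side of (1) as the definition of degree, and use the Zariski topology. The proof then applies unchanged to a smooth projective curve over any algebraically closed field, in any characteristic.

**Invariant stability.** The intermediate result [BG, Proposition 4.2] says that $T$ is $\tau$-stable if and only if $F$ satisfies the stability inequality for $SU(2)$-invariant subsheaves. This also follows from the two lemmas, without classifying those subsheaves.

One direction holds because each $F_S$ is invariant. For the other, let $T$ be $\tau$-stable, and suppose $G$ is invariant and saturated, with $0<\operatorname{rk}G<\operatorname{rk}F$ and $\theta(G)\ge0$. Lemmas 1 and 2 give $A=0$ and $B=E_2$. So $\pi|_G$ is an isomorphism along $X_t$, and by invariance it is an isomorphism everywhere. Then the extension defining $F$ splits, so $\Phi=0$, which contradicts stability.

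## References

The works below are cited for credit and comparison. The proof of the theorem uses no result from them. Numbering in [BG] follows the arXiv version.

[AG1] L. Álvarez-Cónsul and O. García-Prada, *Dimensional reduction, $SL(2,\mathbb C)$-equivariant bundles and stable holomorphic chains*, Internat. J. Math. 12 (2001), 159–201.

[AG2] L. Álvarez-Cónsul and O. García-Prada, *Dimensional reduction and quiver bundles*, J. Reine Angew. Math. 556 (2003), 1–46.

[BG] S. B. Bradlow and O. García-Prada, *Stable triples, equivariant bundles and dimensional reduction*, Math. Ann. 304 (1996), 225–252; arXiv:alg-geom/9401008.

[BGG] S. B. Bradlow, O. García-Prada and P. B. Gothen, *Moduli spaces of holomorphic triples over compact Riemann surfaces*, Math. Ann. 328 (2004), 299–351; arXiv:math/0211428.

[CZ] T. C. Collins and Y. Zhang, *The deformed vortex equations and equivariant stability conditions*, arXiv:2607.17459.

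[G1] O. García-Prada, *Invariant connections and vortices*, Comm. Math. Phys. 156 (1993), 527–546.

[G2] O. García-Prada, *Dimensional reduction of stable bundles, vortices and stable pairs*, Internat. J. Math. 5 (1994), 1–52.

[GHPT] O. García-Prada, D. Hernández Ruipérez, F. Pioli and C. Tejero Prieto, *Fourier–Mukai and Nahm transforms for holomorphic triples on elliptic curves*, arXiv:math/0406176.

[O] T. Ono, *Dimensional reduction of stable Higgs bundle and the doubly-coupled vortex equations*, arXiv:2509.07489.

[OR] G. Ottaviani and E. Rubei, *Quivers and the cohomology of homogeneous vector bundles*, Duke Math. J. 132 (2006), 459–508; arXiv:math/0403307.
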